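\documentclass[10pt]{amsart}
\usepackage{amssymb,esint}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{teo}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\newtheorem{coro}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}^{s,2}_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Two-sided fractional Faber-Krahn]{A two-sided stability estimate\\ for the fractional Faber-Krahn inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 49Q10, 35R11}
\keywords{Faber-Krahn deficit, fractional Laplacian, calibrations, nearly spherical sets}

\begin{document}

\begin{abstract}
We determine the size of the deficit in the fractional Faber-Krahn inequalities, for arbitrary open sets and all subcritical exponents. As long as it is bounded, the deficit is comparable, from above and below, to an index made of an $H^{1/2}$ norm, a volume and a capacity. This index dominates the squared Fraenkel asymmetry, and the constants do not degenerate as the order $s$ tends to $1$. We also find the optimal rate at which the extremal functions approach that of the ball in $L^p$, for every finite $p$. The proofs rest on an exact calibration identity.
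\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Faber-Krahn inequality}
Let $B$ be the unit ball of $\R^N$, with $N\ge2$. Among open sets with $|\Omega|=|B|$, the ball has the least first Dirichlet eigenvalue $\lambda(\Omega)$ of the Laplacian. Brasco, De Philippis and Velichkov \cite{BDV} proved the sharp quantitative form of this fact,
\begin{equation}\label{BDV}
\lambda(\Omega)-\lambda(B)\ge c_N\,\mathcal A(\Omega)^2,\qquad\text{where }\ \mathcal A(\Omega)=\inf_{x_0\in\R^N}\frac{|\Omega\Delta (x_0+B)|}{|B|}
\end{equation}
is the {\it Fraenkel asymmetry}. A proof with a computable constant is due to Guerra, Machado and Ramos \cite{GMR}.

The deficit is known to control more than the asymmetry. For smooth small perturbations of $B$, it controls the squared $H^{1/2}$ norm of the perturbation \cite{BDV}. For general sets, it controls the squared $L^2$ distance between first eigenfunctions \cite{AKN}, as well as some capacitary quantities \cite{FTV}.

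\subsection{The fractional case}
For $0<s<1$, let $\DD(\Omega)$ be the completion of $C^\infty_0(\Omega)$ under
\[
[u]_{W^{s,2}(\R^N)}=\left(\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy\right)^{1/2}.
\]
For $1\le q<2^*_s=2N/(N-2s)$ we set
\[
\lambda_{s,q}(\Omega)=\min_{u\in\DD(\Omega)}\Big\{[u]^2_{W^{s,2}(\R^N)}\,:\,\|u\|_{L^q}=1\Big\},
\]
and we call {\it extremal} any nonnegative minimizer $u_\Omega$. Thus $\lambda_{s,2}$ is the first eigenvalue and $\mathcal T_s=1/\lambda_{s,1}$ is the torsional rigidity. By scaling we may always assume $|\Omega|=|B|$. The P\'olya-Szeg\H{o} principle of \cite{AL} then shows that the {\it deficit}
\[
\delta_{s,q}(\Omega)=(1-s)\,\big(\lambda_{s,q}(\Omega)-\lambda_{s,q}(B)\big)
\]
is nonnegative. Brasco, Cinti and Vita \cite[Theorem 1.3]{BCV} proved that
\begin{equation}\label{BCV}
\delta_{s,q}(\Omega)\ge \sigma_1\,\mathcal A(\Omega)^{3/s},
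\end{equation}
with an explicit $\sigma_1(N,s,q)>0$ which stays away from zero as $s\nearrow1$. They conjectured that the right exponent is $2$. After an improvement by Kim \cite{Ki} for $q=1$, the conjecture was proved by Goldman, Novaga and Ruffini \cite{GNR} for $q\in\{1,2\}$, and by Chen, Chen and Hua \cite[Theorem 1.4]{CCH} for all $q$:
\begin{equation}\label{sharp}
\delta_{s,q}(\Omega)\ge c(N,s,q)\,\mathcal A(\Omega)^2.
\end{equation}
See also \cite{GNR2} for the second variation of $\mathcal T_s$ at the ball.

The exponent in \eqref{sharp} is optimal, but the two sides often have different orders. A distant component of small measure $m$ produces a deficit of order $m$, whereas $\mathcal A^2$ has order $m^2$. A crack of positive capacity is not seen by $\mathcal A$, and neither is the frequency of an oscillating boundary. We therefore look for {\it a remainder term which has the same order as the deficit on every set}.

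\subsection{Main results}
Let $\Sp=\partial B$. We say that $\varphi:\Sp\to\R$ is {\it admissible} if $\|\varphi\|_{L^\infty}+\operatorname{Lip}\varphi\le\eps_N$, where the small dimensional constant $\eps_N$ is fixed in Subsection \ref{sub:ns}. We write
\[
B_\varphi=\big\{r\omega\,:\,\omega\in\Sp,\ 0\le r<e^{\varphi(\omega)}\big\},\qquad
\|\varphi\|^2_{H^{1/2}}=\int_\Sp\varphi^2+\iint_{\Sp\times\Sp}\frac{|\varphi(\omega)-\varphi(\omega')|^2}{|\omega-\omega'|^N}.
\]
If $D=x_0+B_\varphi$ is such a {\it nearly spherical set} and $F\subset D$, we consider the weighted capacity
\[
\operatorname{cap}_s(F;D)=\inf_{\zeta\in\DD(D)}\Big\{(1-s)\,[\zeta]^2_{W^{s,2}(\R^N)}\,:\,\zeta\ge\dist(\cdot,\partial D)^s\text{ quasi everywhere on }F\Big\}.
\]
Our remainder term is
\[
\mathcal F_s(\Omega)=\inf\Big\{\|\varphi\|_{H^{1/2}}^2+|\Omega\Delta D|+\operatorname{cap}_s(D\setminus\Omega;D)\,:\,D=x_0+B_\varphi,\ x_0\in\R^N,\ \varphi\text{ admissible}\Big\}.
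\]
The volume enters with power $1$. Since $|B_\varphi\Delta B|\le C_N\|\varphi\|_{L^2}$ and $\mathcal A\le2$, we have $\mathcal A^2\le C_N\,\mathcal F_s$.

\begin{teo}\label{teo:main}
Let $N\ge2$, $0<s_0<1$ and $1\le q<2^*_{s_0}$. There is $C=C(N,s_0,q)$ such that, for all $s_0\le s<1$ and all open sets $\Omega\subset\R^N$ with $|\Omega|=|B|$,
\[
\frac1C\,\mathcal F_s(\Omega)\le\min\big\{\delta_{s,q}(\Omega),1\big\}\le C\,\mathcal F_s(\Omega).
\]
\end{teo}

The truncation at $1$ is needed because $\mathcal F_s$ is bounded. The left inequality contains \eqref{sharp}, with a constant which is uniform as $s\nearrow 1$, as in \eqref{BCV}. The right inequality says that, for small deficits, every valid remainder term is bounded by a multiple of $\mathcal F_s$. As $\mathcal F_s$ does not depend on $q$, we also get the following.

\begin{coro}\label{coro}
Under the same assumptions, the three quantities
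\[
\mathcal F_s(\Omega),\qquad \min\{\delta_{s,q}(\Omega),1\},\qquad\frac{\mathcal T_s(B)-\mathcal T_s(\Omega)}{1-s}
\]
are comparable, with constants depending only on $N,s_0,q$.
\end{coro}

For the Laplacian, the comparability of the eigenvalue and torsion deficits follows from the Kohler-Jobin inequality and its reverse form in \cite{BLNP}.

Our second theorem is about extremals. For $1\le p<\infty$ and $\delta>0$, let
\[
\mathfrak M_p(\delta)=\delta^{p/2}\int_0^1\big(t+\sqrt\delta\big)^{(s-1)p}\,dt+\delta^{2^*_s/2}.
\]

\begin{teo}\label{teo:Lp}
Let $N\ge2$, $0<s<1$ and $1\le q<2^*_s$. Let $\Omega$ be open, with $|\Omega|=|B|$ and $0<\delta_{s,q}(\Omega)\le1$. For every extremal $u_\Omega$ there is $x_0\in\R^N$ such that
\[
\int_{\R^N}|u_\Omega(x)-u_B(x-x_0)|^p\,dx\le C(N,s,q,p)\,\mathfrak M_p\big(\delta_{s,q}(\Omega)\big)\qquad\text{for all }1\le p<\infty.
\]
For no choice of the parameters can $\mathfrak M_p(\delta)$ be replaced by a function which is $o(\mathfrak M_p(\delta))$ as $\delta\to0$. In particular, the deficit controls the squared $L^p$ distance between extremals if and only if
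\[
p\le 2^*_s\qquad\text{and}\qquad p<\frac1{1-s}.
\]
\end{teo}

Hence the fractional analogue of the $L^2$ estimate of \cite{AKN} is true for $s>1/2$ and false for $s\le1/2$.

\begin{oss}[The constants]
One step of our proof is by compactness. Thus, unlike those of \cite{BCV,GNR}, our constants are not computed. We do not study their behavior as $s\searrow0$ or $q\nearrow2^*_s$.
\end{oss}

\subsection{Strategy of the proof}
The papers \cite{BCV,GNR,CCH} work on the level sets of the Caffarelli-Silvestre extension. We stay in $\R^N$ and compare $u_\Omega$ with the dilations $U_r(x)=r^{s/2}u_B(x/r)$, whose graphs foliate the upper half-space. Writing $u_\Omega(x)=U_{\rho(x)}(x)$, we obtain an identity
\[
X(\rho)+\kappa\,\alpha(\Omega)=\delta_{s,q}(\Omega)+\Gamma(\rho),
\]
in which all terms are nonnegative. Here $X$ measures the oscillation of $\rho$, the term $\alpha$ is a weighted asymmetry similar to that of \cite{BDV}, and $\Gamma$ is of lower order. Calibrating the fractional energy by a foliation is an idea of Cabr\'e, Erneta and Felipe-Navarro \cite{CEF}. In our case the leaves have a free boundary, which generates the term $\alpha$.

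We then show that $X+\alpha$ controls $\mathcal F_s$, by a hodograph transform and a Lipschitz truncation. It remains to absorb $\Gamma$. If this were impossible, a blow-up would produce a nontrivial solution of the linearized equation in $B$. Polarization and the strong maximum principle, combined as in \cite{BWW}, force this solution to be radial, and the nondegeneracy of $u_B$ gives a contradiction. We use \eqref{BCV} only qualitatively, and we do not use \eqref{BDV} or \eqref{sharp}.

\subsection{Plan of the paper}
Section \ref{sec:2} collects the facts we need on $u_B$. The identity is proved in Section \ref{sec:3}, and the nearly spherical approximation is built in Section \ref{sec:4}. Sections \ref{sec:5} and \ref{sec:6} contain the proofs of Theorems \ref{teo:main} and \ref{teo:Lp}.

\section{Preliminaries}\label{sec:2}

\subsection{Fractional Sobolev spaces}
We fix $N,s_0,q$ as in Theorem \ref{teo:main} and take $s_0\le s<1$. Unless otherwise stated, the constants $c,C>0$ and those implicit in $\lesssim$ and $\simeq$ depend only on $N,s_0,q$. We put $\bar q=\max\{q,2\}$, $d(x)=1-|x|$, $\hat x=x/|x|$, $K(x)=(1-s)|x|^{-N-2s}$, and
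\[
[g]^2=\iint K(x-y)\,|g(x)-g(y)|^2\,dx\,dy,\qquad \LL g(x)=2\,\mathrm{P.V.}\int K(x-y)\,(g(x)-g(y))\,dy.
\]
The operator $\LL$ is the Fourier multiplier $c_s|\xi|^{2s}$, where $c_s$ extends to a positive continuous function on $(0,1]$. The value $s=1$ will occur as a limit, and then $\LL=-c_1\Delta$ and $[g]^2=c_1\|\nabla g\|_{L^2}^2$. We abbreviate $\lambda=(1-s)\lambda_{s,q}(B)$, which is the minimum of $[g]^2/\|g\|_{L^q}^2$ on $\DD(B)$, and $\delta=\delta_{s,q}(\Omega)$.

If $g$ vanishes outside a set of measure at most $4^N|B|$, then $\|\widehat g\|_{L^\infty}\lesssim\|g\|_{L^2}$, hence $\|g\|_{L^2}\lesssim[g]$ by Plancherel's identity. Therefore
\begin{equation}\label{sob}
\|g\|_{L^{2^*_t}}\lesssim\|g\|_{H^t(\R^N)}\lesssim[g]\qquad\text{for }t=s_0\text{ and for }t=3s/4.
\end{equation}
In particular $\lambda\simeq1$. By the P\'olya-Szeg\H{o} principle and scaling, for $m\ge0$,
\begin{equation}\label{FK}
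I(g):=[g]^2-\lambda\,\|g_+\|_{L^q}^2\ge-C\,m\,\|g_+\|^2_{L^q}\qquad\text{if }\ |\{g>0\}|\le|B|+m.
\end{equation}
We use two Hardy inequalities. First, $\int g^2|x|^{-2s}\,dx$ is finite for $g\in W^{s,2}(\R^N)$. Second, for a bounded convex open set $O$ and $s_0\le s\le1$ (see \cite{BC} for $s<1$),
\begin{equation}\label{hardy}
\int_O g^2\,\dist(x,\partial O)^{-2s}\,dx\lesssim[g]^2\qquad\text{for }g\in\DD(O).
\end{equation}
For $O$ open with finite measure, a function of $W^{s,2}(\R^N)$ lies in $\DD(O)$ if and only if its quasi continuous representative vanishes quasi everywhere outside $O$, see \cite[Theorem 10.1.1]{AH}. Inequalities between such representatives hold quasi everywhere as soon as they hold almost everywhere.

An extremal $u=u_\Omega$ solves $\LL u=(\lambda+\delta)\,u^{q-1}$ in $\Omega$, with the convention $u^0=1$. By the minimum principle it is positive almost everywhere in $\Omega$, and we choose a finite Borel representative with $\{u>0\}=\Omega$. Moser's iteration, based on \eqref{sob} and on $q<2^*_{s_0}$, gives
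\begin{equation}\label{moser}
\|u_\Omega\|_{L^\infty}\le C\qquad\text{if }\delta\le1.
\end{equation}

\subsection{The extremal of the ball}

\begin{lm}\label{lm:nondeg}
Let $s_0\le s\le1$. The ball has a unique extremal $U$, which is radially nonincreasing. If $v\in\DD(B)$ solves
\begin{equation}\label{lin}
\LL v=(q-1)\,\lambda\,U^{q-2}\,v\qquad\text{in }B,
\end{equation}
then $v=0$ when $q\ne2$, and $v$ is a multiple of $U$ when $q=2$.
\end{lm}
\begin{proof}
For $q\le2$, Picone's and H\"older's inequalities give $[g]^2\ge\lambda\int U^{q-2}g^2\ge\lambda\|g\|_{L^q}^2$ on $\DD(B)$, and the first is an equality only for multiples of $U$. This proves uniqueness and the claim on \eqref{lin}.

For $q>2$ we need the fact that $(-\Delta)^su=u^{q-1}$ has a unique positive least energy solution in $\DD(B)$, and that its linearization has trivial kernel. For $s<1$ this is proved by Fall and Weth \cite[Theorem 1.2]{FW} and by DelaTorre and Parini \cite{DP}. For $s=1$ see \cite{GNN,DGP}.

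Monotonicity follows from uniqueness and symmetrization.
\end{proof}

We denote by $w$ the extremal of $B$ for $q=1$. It is a multiple of $(1-|x|^2)_+^s$, and $\LL w$ equals a constant $\simeq1$ in $B$. We set
\[
V=\frac s2\,U-x\cdot\nabla U,\qquad W=\frac s2\,w-x\cdot\nabla w\qquad\text{in }B,
\]
and extend both by zero.

\begin{lm}\label{lm:U}
In $B$ we have $U\simeq d^s$, $|\nabla U|\lesssim d^{s-1}$, $|D^2U|\lesssim d^{s-2}$ and $V\simeq W\simeq d^{s-1}$.
\end{lm}
\begin{proof}
By \eqref{moser} and comparison, $U\lesssim w\simeq d^s$. Since $U$ is bounded, normalized and radially nonincreasing, $U\ge c$ on a ball $B_c$. The explicit Green function of $B$ (see \cite{Bu}) is at least $c\,d(x)^sd(y)^s$, so $U\ge c_0w$ with $c_0\simeq1$.

For $x\in B$, the function $y\mapsto d(x)^{-s}U(x+d(x)y)$ is comparable to $1$ on $B_{1/2}$ and is at most $C(1+|y|)^s$ on $\R^N$. In $B_{1/2}$ it solves the equation of $U$, with $\lambda\,d(x)^{sq}$ in place of $\lambda$. The interior H\"older and Schauder estimates, which are uniform for $s_0\le s\le1$, show that $U$ is smooth in $B$ and give the bounds on the derivatives.

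Only the lower bound on $V$ is left. For $r>1$, the function $g=r^{2s}(U-c_0w)(\cdot/r)-(U-c_0w)$ is nonnegative outside $B$, and $\LL g=\lambda\,(U(\cdot/r)^{q-1}-U^{q-1})\ge0$ in $B$. Thus $g\ge0$. Differentiating at $r=1$ and using $x\cdot\nabla U\le0$, we find
\[
4V\ge 2s\,U-x\cdot\nabla U\ge c_0\,(2s\,w-x\cdot\nabla w)\simeq d^{s-1}.\qedhere
\]
\end{proof}

In the next statement, objects with index $n$ refer to the order $s_n$.

\begin{lm}\label{lm:comp}
Let $s_n\in[s_0,1)$ converge to $s\in[s_0,1]$.
\begin{enumerate}
\item[(i)] If $[g_n]\le C$ and $|\{g_n\ne0\}\setminus B|\to0$, a subsequence converges in $L^1\cap L^{\bar q}$ to some $g\in\DD(B)$, and $[g]\le\liminf[g_n]$ along it.
\item[(ii)] If $|\Omega_n|=|B|$ and $\delta_n+|\Omega_n\Delta B|\to0$, then $u_{\Omega_n}\to U$ in $L^1\cap L^{\bar q}$. Moreover $\lambda_n\to\lambda$, and $U_n\to U$, $w_n\to w$ uniformly and in $C^1_{\rm loc}(B)$.
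\end{enumerate}
\end{lm}
\begin{proof}
Point (i) follows from \eqref{sob}, Rellich's theorem and Fatou's lemma on the Fourier side, since a function of finite energy vanishing almost everywhere outside $B$ lies in $\DD(B)$. Testing with $C_0^\infty(B)$ gives $\limsup\lambda_n\le\lambda$. By (i), every limit point of $u_{\Omega_n}$ is then an extremal of $B$, hence equals $U$, and $\lambda_n\to\lambda$. The rest follows by taking $\Omega_n=B$ and using Lemma \ref{lm:U}.
\end{proof}

\section{The deficit by calibration}\label{sec:3}

\subsection{An exact identity}
For $r>0$ let $U_r(x)=r^{s/2}U(x/r)$ and $w_r(x)=r^{s/2}w(x/r)$. A dot denotes the derivative in $r$. With $\nu=s(q+2)/2$, for $r>|x|$ we have
\begin{equation}\label{speed}
\dot U_r(x)=r^{\frac s2-1}\,V(x/r)\simeq r^{-\frac s2}(r-|x|)^{s-1}\simeq\dot w_r(x),\qquad \LL U_r(x)=\lambda\,r^{-\nu}\,U_r(x)^{q-1}.
\end{equation}
In particular $|U_r-U_{r'}|\simeq|w_r-w_{r'}|$ and $U_r\simeq w_r$. The substitution $r=|x|/\sigma$ also gives
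\begin{equation}\label{origin}
\int_{|x|}^\infty r^{-\nu}\,U_r(x)^{q-1}\,\dot U_r(x)\,dr=|x|^{-s}\int_0^1\sigma^{s-1}\,(U^{q-1}V)(\sigma\hat x)\,d\sigma\lesssim|x|^{-s}.
\end{equation}

For $x\ne0$, the map $r\mapsto U_r(x)$ is an increasing bijection of $[|x|,\infty)$ onto $[0,\infty)$. So every nonnegative function can be written uniquely as $U_\rho(x):=U_{\rho(x)}(x)$, with $\rho(x)\ge|x|$. Its positivity set is $E_\rho=\{x:\rho(x)>|x|\}$. We call a Borel function $\rho\ge|x|$ a {\it radius function} if $|E_\rho|<\infty$ and $U_\rho$ is dominated by an element of $W^{s,2}(\R^N)$. This notion does not depend on $q$. We define
\begin{align*}
X(\rho)&=4\iint K(x-y)\left(\iint_{\{\rho(y)\le b<a<\rho(x)\}}\dot U_a(x)\,\dot U_b(y)\,da\,db\right)dx\,dy,\\
\Gamma(\rho)&=\int_{\R^N}\gamma(x)\,dx,\qquad\text{where }\ \gamma(x)=2\lambda\int_1^{\rho(x)}(1-r^{-\nu})\,U_r(x)^{q-1}\,\dot U_r(x)\,dr\ge0,\\
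\alpha(E)&=\int_{E\Delta B}\big|1-|x|^{-s}\big|\,dx,\qquad\qquad \kappa=\frac{\lambda}{|B|}\left(\frac2q-1+\frac{2s}N\right)\simeq1.
\end{align*}

\begin{prop}\label{prop:id}
For every radius function $\rho$,
\begin{equation}\label{id}
[U_\rho]^2-\lambda=X(\rho)-\Gamma(\rho)+\kappa\,\alpha(E_\rho)+\frac{2\lambda}q\big(\|U_\rho\|^q_{L^q}-1\big)-\kappa\,\big(|E_\rho|-|B|\big).
\end{equation}
All terms are finite, except possibly $[U_\rho]$ and $X(\rho)$, which are finite or infinite together.
\end{prop}
\begin{proof}
In this proof constants may depend on $s$. If $\rho(x)\ge\rho(y)$, then
\begin{equation}\label{alg}
\begin{split}
\big(U_\rho(x)-U_\rho(y)\big)^2={}&2\int_0^{\rho(x)}\big(U_a(x)-U_a(y)\big)\dot U_a(x)\,da+2\int_0^{\rho(y)}\big(U_b(y)-U_b(x)\big)\dot U_b(y)\,db\\
&+2\iint_{\{\rho(y)\le b<a<\rho(x)\}}\dot U_a(x)\,\dot U_b(y)\,da\,db.
\end{split}
\end{equation}
To see this, integrate $\dot U_a(x)\dot U_b(y)$ over the two triangles $\{0<b<a<\rho(x)\}$ and $\{0<a<b<\rho(y)\}$. Up to null sets, their union consists of the rectangle $(0,\rho(x))\times(0,\rho(y))$ and of the triangle in the last term.

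For $0<\eps<1/8$, define $[\,\cdot\,]_\eps$, $\LL_\eps$ and $X_\eps$ by restricting the kernel to $\{|x-y|>\eps\max\{|x|,|y|\}\}$. This set is symmetric, and invariant under dilations and rotations. Integrating \eqref{alg} gives
\begin{equation}\label{ideps}
[U_\rho]_\eps^2=X_\eps(\rho)+2\int_{E_\rho}\int_{|x|}^{\rho(x)}\LL_\eps U_r(x)\,\dot U_r(x)\,dr\,dx.
\end{equation}
Fubini's theorem applies here. Indeed, the integral of the absolute values in the first line of \eqref{alg} is at most $C_\eps\int|x|^{-2s}\rho^{s/2}U_\rho\,dx$, which is finite by Hardy's inequality because $\rho^{s/2}\lesssim|x|^{s/2}+U_\rho$.

Consider the radial function $R_\eps=\LL_\eps U-\LL U$ in $B$. The region removed around $x$ consists of the ball $B_{\eps|x|}(x)$ and of part of an adjacent shell of thickness $2\eps^2|x|$. Taylor's formula and Lemma \ref{lm:U} give
\[
|R_\eps|\lesssim\eps^{2-2s}\,|x|^{1-2s}\,d^{s-2}\qquad\text{where }d\ge4\eps.
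\]
Where $d<4\eps$ we have $|R_\eps|\lesssim\eps^{-s}$, because $U\in C^{0,s}(\R^N)$ and $\LL U$ is bounded in $B$. Since $V\lesssim d^{s-1}$, the functions
\[
k_\eps(t)=-2\int_t^1\sigma^{s-1}\,(R_\eps V)(\sigma\mathbf e_1)\,d\sigma,\qquad0\le t<1,
\]
are uniformly bounded, and $k_\eps(t)-k_\eps(0)\to0$ for each $t<1$. So, along a sequence $\eps\to0$, they converge pointwise to a constant $k$. By scaling,
\[
2\int_{|x|}^{\rho(x)}(\LL_\eps U_r-\LL U_r)(x)\,\dot U_r(x)\,dr=-|x|^{-s}\,k_\eps\big(|x|/\rho(x)\big)\qquad\text{for }x\in E_\rho.
\]
Monotone and dominated convergence in \eqref{ideps} now yield
\begin{equation}\label{id0}
[U_\rho]^2=X(\rho)+2\lambda\int_{E_\rho}\int_{|x|}^{\rho(x)}r^{-\nu}\,U_r^{q-1}\,\dot U_r\,dr\,dx-k\int_{E_\rho}|x|^{-s}\,dx,
\end{equation}
and the middle term is finite by \eqref{origin}. For $\rho=\max\{1,|x|\}$ we have $U_\rho=U$ and $X(\rho)=0$. Since $\int U^{q-1}V=s/2+N/q$, in this case \eqref{id0} reads
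\[
(N-s)\,\lambda=\lambda\,(s+2N/q)-k\,N\,|B|,
\]
that is, $k=\kappa$. Subtracting this special case from \eqref{id0} gives \eqref{id}.
\end{proof}

From now on $|\Omega|=|B|$, and $\rho$ is the radius function of an extremal $u=u_\Omega=U_\rho$. Then \eqref{id} becomes $X(\rho)+\kappa\,\alpha(\Omega)=\delta+\Gamma(\rho)$, so that
\begin{equation}\label{Theta}
\Theta:=X(\rho)+\alpha(\Omega)\simeq\delta+\Gamma(\rho).
\end{equation}
The substitution $x=a\xi$, $y=b\eta$ gives a second expression of $X$, valid for every radius function:
\begin{equation}\label{hodo}
X(\rho)=4\iint_{B\times B}V(\xi)V(\eta)\iint_{\{b<a,\ \rho(a\xi)>a,\ \rho(b\eta)\le b\}}(ab)^{N+\frac s2-1}K(a\xi-b\eta)\,da\,db\,d\xi\,d\eta.
\end{equation}

\subsection{Nearly spherical sets}\label{sub:ns}
We fix a linear operator $\varphi\mapsto\Phi$ which extends functions on $\Sp$ to functions supported in $\{1/2<|x|<3/2\}$, and is bounded from $H^{1/2}(\Sp)$ to $H^1(\R^N)$ and from $W^{1,\infty}(\Sp)$ to $W^{1,\infty}(\R^N)$. The usual extension by local averages has these properties. We choose $\eps_N$ so that $|\Phi|\le1/8$ and $|\nabla\Phi|\le1/8$ whenever $\varphi$ is admissible.

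The map $T(\xi)=e^{\Phi(\xi)}\xi$ then satisfies $|\nabla T-\mathrm{Id}|\le1/2$. It is a bi-Lipschitz homeomorphism of $\R^N$, increasing along each ray, and it sends $B$ onto $D=B_\varphi$. We set
\[
\Psi=\Phi\circ T^{-1},\qquad\rho_D=\max\{|x|,e^\Psi\},\qquad U_D=U_{\rho_D},\qquad w_D=w_{\rho_D}.
\]
We have $E_{\rho_D}=D$ and $U_D(T\xi)=e^{s\Phi(\xi)/2}U(\xi)$. Therefore
\begin{equation}\label{wD}
\|\Psi\|_{H^1}\lesssim\|\varphi\|_{H^{1/2}},\qquad U_D\simeq w_D\simeq\dist(\cdot,\R^N\setminus D)^s.
\end{equation}
By \eqref{speed}, for $\max\{|x|,1/2\}\le r\le2$,
\begin{equation}\label{gap}
|w_r(x)-w(x)|\simeq\begin{cases}|r-1|\,\big(d(x)+|r-1|\big)^{s-1},&\text{if }|x|<1,\\ (r-|x|)^s,&\text{if }|x|\ge1.\end{cases}
\end{equation}
It follows that
\begin{equation}\label{wDw}
|w_D-w|\lesssim|\Psi|\,\big(|d|+|\Psi|\big)^{s-1}\le|\Psi|\,|d|^{s-1}\qquad\text{in }\R^N.
\end{equation}
We will combine this with the trace inequality
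\begin{equation}\label{trace}
\sup_{t>0}\int_\Sp|\Psi(t\omega)|^r\,d\omega\le C(N,r)\,\|\varphi\|^r_{H^{1/2}}\qquad\text{if }r>0\text{ and }r\,(N-2)\le2\,(N-1).
\end{equation}

\begin{lm}\label{lm:XD}
If $\varphi$ is admissible, then $X(\rho_D)+\alpha(D)\lesssim\|\varphi\|_{H^{1/2}}^2$. In particular $U_D,w_D\in\DD(D)$.
\end{lm}
\begin{proof}
The bound on $\alpha(D)$ is clear. For $\xi\in B$, the condition $\rho_D(a\xi)>a$ is equivalent to $|T^{-1}(a\xi)|<|\xi|$, that is, to $a<e^{\Phi(\xi)}$. So the inner integral of \eqref{hodo} runs over $e^{\Phi(\eta)}\le b<a<e^{\Phi(\xi)}$, where $|a\xi-b\eta|\ge|\xi-\eta|/2$. Thus
\[
X(\rho_D)\lesssim\iint_{B\times B}d(\xi)^{s-1}d(\eta)^{s-1}\,K(\xi-\eta)\,|\Phi(\xi)-\Phi(\eta)|^2\,d\xi\,d\eta.
\]
The pairs with $2|\xi-\eta|<\max\{d(\xi),d(\eta)\}$ contribute at most $C\int|\nabla\Phi|^2$, since $d$ is comparable to $d(\xi)$ on the segment joining them and $\int_{|y|<t}|y|^2K(y)\,dy\simeq t^{2-2s}$.

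For the other pairs we insert $\varphi(\hat\xi)$ and $\varphi(\hat\eta)$. We have
\[
\int_{B\cap\{2|\xi-\eta|\ge d(\xi)\}}d(\eta)^{s-1}K(\xi-\eta)\,d\eta\lesssim d(\xi)^{-1-s}.
\]
So $|\Phi(\xi)-\varphi(\hat\xi)|^2$ contributes at most $C\int_B|\Phi(\xi)-\varphi(\hat\xi)|^2d^{-2}\lesssim\int|\nabla\Phi|^2$, by Hardy's inequality along the radii. The same holds for $\eta$. Finally, for these pairs $|\hat\xi-\hat\eta|+d(\xi)+d(\eta)\le9|\xi-\eta|$, and
\[
\int_0^\infty\!\!\int_0^\infty\frac{(t\,t')^{s-1}}{(\theta+t+t')^{N+2s}}\,dt\,dt'\simeq\theta^{-N}.
\]
Hence $|\varphi(\hat\xi)-\varphi(\hat\eta)|^2$ contributes at most $C\|\varphi\|^2_{H^{1/2}}$.

By Proposition \ref{prop:id}, $U_D$ and $w_D$ have finite energy. They are continuous and vanish outside $D$, so they lie in $\DD(D)$.
\end{proof}

Given an admissible $\varphi$, we measure the distance between $\rho$ and $\rho_D$ by
\[
\zeta=w_\rho-w_D.
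\]
With this notation,
\begin{equation}\label{dec}
|u-U|\simeq|w_\rho-w|=|(w_D-w)+\zeta|.
\end{equation}

\begin{lm}\label{lm:zeta}
We have $[\zeta]^2\lesssim\Theta+\|\varphi\|^2_{H^{1/2}}+|\Omega\Delta D|$.
\end{lm}
\begin{proof}
We use Proposition \ref{prop:id} with $q=1$, and mark the corresponding objects with the index $1$. By \eqref{speed} we have $X_1\simeq X$, so $w_\rho$ has finite energy. For $g=w_\varrho$, the identity reads
\[
J(g):=[g]^2+\Gamma_1(\varrho)-2\lambda_1\int g\,dx=X_1(\varrho)-\kappa_1\int_{\{g>0\}}|x|^{-s}\,dx+\text{constant}.
\]
The derivative of $\gamma_1(x)$ with respect to the value $g(x)$ is $2\lambda_1(1-\varrho(x)^{-\nu_1})$, which increases with $g(x)$. Thus $J-[\,\cdot\,]^2$ is convex. The function $\bar g=(w_\rho+w_D)/2$ is positive exactly on $\Omega\cup D$. By the parallelogram law and $X_1\ge0$,
\[
\frac12\,[\zeta]^2\le J(w_\rho)+J(w_D)-2J(\bar g)\le X_1(\rho)+X_1(\rho_D)+\kappa_1\int_{\Omega\Delta D}|x|^{-s}\,dx.
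\]
As $B_{1/2}\subset D$, the last integral is at most $C(|\Omega\Delta D|+\alpha(\Omega))$. We conclude by Lemma \ref{lm:XD}.
\end{proof}

The next estimate shows that $\Gamma$ is of lower order.

\begin{lm}\label{lm:Gamma}
If $[\zeta]\le1$, then
\[
\Gamma(\rho)\lesssim\int\Psi^2\,|d|^{s-1}\,dx+\int\big(\zeta^2+|\zeta|^{\bar q}\big)\,dx+\sqrt{\alpha(\Omega)}\,\|\zeta\|_{L^2}+[\zeta]^{2+\frac{s_0}N}.
\]
\end{lm}
\begin{proof}
Let $\beta=\min\{|d|,1\}\,1_{\Omega\setminus B}$, so that $\int\beta^2\lesssim\alpha(\Omega)$. The density $\gamma$ vanishes outside $\Omega\cup B$. For $x\in\Omega\cup B$ we distinguish four cases.

If $\rho<1/2$, then $\gamma\lesssim|x|^{-s}$ by \eqref{origin}, and $|\zeta|\ge c$ by \eqref{speed}. Using \eqref{sob} with $t=3s/4$, these points contribute at most
\[
C\,|\{\rho<1/2\}|^{1-\frac sN}\lesssim[\zeta]^{2\frac{N-s}{N-3s/2}}\le[\zeta]^{2+\frac{s_0}N}.
\]

If $\rho>2$, then $w_D\le(e^{1/8}/2)^{s/2}\,w_\rho$, so $\zeta\simeq w_\rho$ and $\gamma\lesssim u^q\lesssim\zeta+\zeta^{\bar q}$. Moreover $\zeta\ge c$ when $|x|<3/2$, and $\beta\ge1/2$ otherwise. Hence $\gamma\lesssim\zeta^2+\zeta^{\bar q}+\beta\,\zeta$.

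In the two remaining cases $1/2\le\rho\le2$, and $\gamma\lesssim|\rho-1|\,|w_\rho-w|$. If $|\zeta|\ge|w_D-w|$, then $|w_\rho-w|\le2|\zeta|$, and \eqref{gap} gives $|\rho-1|\lesssim|\zeta|+\beta$. Hence $\gamma\lesssim\zeta^2+\beta\,|\zeta|$.

If $|\zeta|<|w_D-w|$, then $|w_\rho-w|\le2|w_D-w|$. By \eqref{gap} this forces $|\rho-1|\lesssim|\Psi|$; for $x\in B$ one uses that $t\,(d+t)^{s-1}/t^s$ increases with $t$. Hence $\gamma\lesssim\Psi^2|d|^{s-1}$ by \eqref{wDw}.
\end{proof}

\section{Approximation by nearly spherical sets}\label{sec:4}

\subsection{A one-dimensional estimate}
For a measurable set with $(-\infty,-1)\subset A\subset(-\infty,1)$, we put $h(A)=|A\cap(-1,1)|-1$. Thus $(-\infty,h(A))$ is the half-line obtained by pushing $A$ to the left. For two such sets and $z>0$, let
\[
m_z(A,A')=\frac1{z^2}\int_0^z\Big(|(A-\sigma)\setminus A'|+|(A'-\sigma)\setminus A|\Big)\,d\sigma.
\]

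\begin{lm}\label{lm:1d}
Let $f(t)=\int_0^1(t-\sigma)_+\,d\sigma$, which is convex and comparable to $\min\{t,t^2\}$. Then
\begin{gather}
m_{2z}(A,A'')\le\tfrac12\,m_z(A,A')+\tfrac12\,m_z(A',A''),\label{m1}\\
f\big(|h(A)-h(A')|/z\big)\le m_z(A,A'),\label{m2}\\
\min\big\{z,\,|(-\infty,h(A)-z)\setminus A|\big\}\le128\,z\,m_z(A,A').\label{m3}
\end{gather}
\end{lm}
\begin{proof}
Inequality \eqref{m1} follows from $|(A-2\sigma)\setminus A''|\le|(A-\sigma)\setminus A'|+|(A'-\sigma)\setminus A''|$, and \eqref{m2} from $|(A-\sigma)\setminus A'|\ge h(A)-\sigma-h(A')$.

Let $P$ be the area of $\{(\tau',\tau):\tau'\notin A,\ \tau\in A,\ 0<\tau-\tau'<2z\}$. By \eqref{m1} with $A''=A$, we have $P\le2z^2m_z(A,A')$. Put $\ell=z/4$. If $P\ge\ell^2/4$, then \eqref{m3} holds, so assume $P<\ell^2/4$.

Divide $\R$ into intervals of length $\ell$. Call an interval {\it full} if $A$ occupies at least half of it, and {\it empty} otherwise. An empty interval cannot be directly followed by a full one. So there is an endpoint $t$ with only full intervals on its left and only empty ones on its right. Pairing each interval with its neighbor in the direction of $t$, we get
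\[
|(-\infty,t-\ell)\setminus A|\le2P/\ell,\qquad|A\cap(t+\ell,\infty)|\le2P/\ell\le\ell/2.
\]
The second bound gives $h(A)-z\le t-\ell$, and then the first gives \eqref{m3}.
\end{proof}

\subsection{Construction of the graph}

\begin{prop}\label{prop:graph}
There is $\Theta_0=\Theta_0(N,s_0,q)>0$ with the following property. If $\Theta\le\Theta_0$, there is an admissible $\varphi$ such that, with $D=B_\varphi$,
\[
\|\varphi\|^2_{H^{1/2}}+|\Omega\Delta D|+[\zeta]^2\lesssim\Theta.
\]
\end{prop}
\begin{proof}
By Lemma \ref{lm:zeta} we only need to bound the first two terms. Let $\tilde\rho=\min\{\max\{\rho,1/e\},e\}$. For $\xi\in\overline B\setminus\{0\}$ we set
\[
A(\xi)=\{\tau\in\R\,:\,\tilde\rho(e^\tau\xi)>e^\tau\},\qquad h(\xi)=h(A(\xi)).
\]
If $\omega\in\Sp$ and $|\tau|<1$, then $\tau\in A(\omega)$ exactly when $e^\tau\omega\in\Omega$. Moreover
\begin{equation}\label{mono}
A(e^{-z}\omega)-z=\{\tau\,:\,\tilde\rho(e^\tau\omega)>e^{\tau+z}\}\quad\text{increases to }A(\omega)\text{ as }z\searrow0.
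\end{equation}
In particular $h(r\omega)\to h(\omega)$ as $r\nearrow1$. We write
\[
m(\xi,\eta)=m_{|\xi-\eta|}\big(A(\xi),A(\eta)\big),\qquad M(\xi)=\fint_{R(\xi)}m(\xi,\eta)\,d\eta,
\]
where $R(\xi)=\{\eta: d(\xi)/8<|\eta-\xi|<d(\xi)/4\}$.

\smallskip\noindent{\bf Step 1: $\int_BM\lesssim\Theta$.}
In \eqref{hodo} we keep only $b=e^\tau$ and $a=e^{\tau+\sigma}$ with $0<\sigma<|\xi-\eta|$ and $\tau\in(A(\xi)-\sigma)\setminus A(\eta)$. Then $1/e\le b<a<e$, the constraints of \eqref{hodo} hold, and $|a\xi-b\eta|\lesssim|\xi-\eta|$. Hence
\begin{equation}\label{Xm}
\iint_{B\times B}d(\xi)^{s-1}d(\eta)^{s-1}\,m(\xi,\eta)\,|\xi-\eta|^2K(\xi-\eta)\,d\xi\,d\eta\lesssim X(\rho).
\end{equation}
To compensate the factor $1-s$ in $K$, we use a monotonicity argument as in \cite{BBM}. Let $\xi_0\in B$, $d_0=d(\xi_0)$, $Q=B_{d_0/2}(\xi_0)$, and
\[
F(y)=\int_{Q\cap(Q-y)}m(\xi,\xi+y)\,d\xi.
\]
By \eqref{m1} and the convexity of $Q$, we have $F(y)\le F(y/2)$. So the average $\bar F(r)$ of $F$ on $\{r/2<|y|<r\}$ satisfies $\bar F(r)\le\bar F(2^{-j}r)$, and
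\[
\int_{|y|<r}F(y)\,|y|^2K(y)\,dy\gtrsim(1-s)\sum_{j\ge0}(2^{-j}r)^{2-2s}\,\bar F(r)\gtrsim r^{2-2s}\,\bar F(r).
\]
On the other hand, $\int_{B_{d_0/8}(\xi_0)}M\lesssim\bar F(d_0/2)+\bar F(d_0/4)+\bar F(d_0/8)$. This integral is therefore bounded by $C$ times the part of the integral in \eqref{Xm} over $Q\times Q$. We conclude by summing over a Whitney covering of $B$.

\smallskip\noindent{\bf Step 2: choice of $\varphi$.}
Take a nonnegative $\chi\in C^\infty_0(\{1/8<|y|<1/4\})$ with integral $1$, and let $\Phi_0(\xi)=\int h(\xi+d(\xi)y)\,\chi(y)\,dy$. This function is locally Lipschitz in $B$, and
\[
|\nabla\Phi_0(\xi)|+\frac{|\Phi_0(\xi)-h(\xi)|}{d(\xi)}\le G(\xi):=\frac C{d(\xi)}\fint_{R(\xi)}|h(\eta)-h(\xi)|\,d\eta.
\]
By \eqref{m2}, Jensen's inequality and Step 1,
\begin{equation}\label{G}
\int_B\min\{G,G^2\}\,d\xi\lesssim\Theta.
\end{equation}
Thus $\Phi_0\in W^{1,1}(B)$. Its trace is $h|_\Sp$, because $|\Phi_0-h|/d$ is integrable and $h(r\omega)\to h(\omega)$.

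We apply the Lipschitz truncation of \cite[Proposition A.1]{FJM}: for each $t>0$ there is $\Phi_1$ with
\[
\operatorname{Lip}\Phi_1\le C_N\,t,\qquad|\{\Phi_1\ne\Phi_0\}|\le\frac{C_N}t\int_{\{|\nabla\Phi_0|>t\}}|\nabla\Phi_0|\,d\xi.
\]
We take $t=\eps_N/(2C_N)$. Since $|\Phi_0|\le1$, we may assume $|\Phi_1|\le1$. By \eqref{G} we have $|\{\Phi_1\ne\Phi_0\}|\lesssim\Theta$, and the two gradients agree almost everywhere off this set. Using \eqref{G} again,
\[
\|\nabla\Phi_1\|^2_{L^2(B)}+\|\Phi_1-\Phi_0\|_{W^{1,1}(B)}\lesssim\Theta.
\]
Let $\varphi=\Phi_1|_\Sp$. The trace theorems bound the squared $H^{1/2}$ seminorm of $\varphi$ and $\|\varphi-h\|_{L^1(\Sp)}$ by $C\Theta$. Also, $h(\omega)^2\le4\int_{A(\omega)\Delta(-\infty,0)}|\tau|\,d\tau$, so $\int_\Sp h^2\lesssim\alpha(\Omega)$. As $|\varphi-h|\le2$, we obtain
\begin{equation}\label{phi}
\|\varphi\|_{H^{1/2}}^2+\|\varphi-h\|_{L^1(\Sp)}\lesssim\Theta.
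\end{equation}
Since $\operatorname{Lip}\varphi\le\eps_N/2$, this implies $\|\varphi\|_{L^\infty}\le\eps_N/2$ for $\Theta_0$ small. So $\varphi$ is admissible.

\smallskip\noindent{\bf Step 3: $\Omega$ is almost star-shaped.}
Let $Z(\omega)=(-\infty,h(\omega))\setminus A(\omega)$. We claim that $\int_\Sp|Z(\omega)|\,d\omega\lesssim\Theta$.

For $0<t<1/2$ put $\xi_t=(1-t)\omega$, and call $t$ {\it bad} if $|h(\xi_t)-h(\omega)|>t$. For almost every $\omega$ and $t$,
\[
|h(\xi_t)-h(\omega)|\le t\,G(\xi_t)+\int_0^tG(\xi_{t'})\,dt'.
\]
Let $L(\omega)=\int_0^{1/2}(G\,1_{\{G>1/4\}})(\xi_t)\,dt$. If $t$ is bad, then $G(\xi_t)>1/2$ or $t<4L(\omega)$. So the bad values have measure at most $6L(\omega)$.

Let $Z_t=Z(\omega)\cap(h(\omega)-8t,h(\omega)-4t)$ and $z=-\log(1-t)\le2t$. If $t$ is not bad, \eqref{mono} shows that $Z_t+z\subset(-\infty,h(\xi_t)-t)\setminus A(\xi_t)$. As $|Z_t|\le4t$, averaging \eqref{m3} over $R(\xi_t)$ gives $|Z_t|\lesssim t\,M(\xi_t)$. Every point of $Z(\omega)$ lies within distance $2$ of $h(\omega)$, so by Fubini's theorem
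\[
|Z(\omega)|\,\log2=\int_0^{1/2}|Z_t|\,\frac{dt}t\lesssim\int_0^{1/2}M(\xi_t)\,dt+L(\omega).
\]
The claim follows from Step 1 and \eqref{G}.

Finally, $|A(\omega)\Delta(-\infty,h(\omega))|=2|Z(\omega)|$. By the claim and \eqref{phi},
\[
|\Omega\Delta B_\varphi|\le|\Omega\setminus B_e|+|B_{1/e}\setminus\Omega|+C\int_\Sp\big(|Z|+|h-\varphi|\big)\,d\omega\lesssim\Theta.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:5}

\subsection{Absorbing the lower order term}

\begin{prop}\label{prop:abs}
There is $\eta_0=\eta_0(N,s_0,q)>0$ such that, if $\delta+|\Omega\Delta B|\le\eta_0$, then
\[
\Theta\lesssim\delta+\left|\int_Bx\,u\,dx\right|^2.
\]
\end{prop}
\begin{proof}
Otherwise there are $s_n\to s\in[s_0,1]$, sets $\Omega_n$ and extremals $u_n$ such that $\Theta_n>0$ and
\[
\delta_n+|\Omega_n\Delta B|\to0,\qquad\delta_n+\left|\int_Bx\,u_n\,dx\right|^2=o(\Theta_n).
\]
We pass to subsequences without notice. As in Lemma \ref{lm:comp}, $U_n$ and $w_n$ are the extremals of $B$ of order $s_n$.

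\smallskip\noindent{\bf Step 1: blow-up.}
By \eqref{origin}, $\gamma_n\lesssim|u_n^q-U_n^q|+|x|^{-1}1_{\{\rho_n<1/2\}}$. Moreover $|u_n-U_n|\ge c$ on $\{\rho_n<1/2\}$. So Lemma \ref{lm:comp} gives $\Gamma(\rho_n)\to0$, and $\eps_n:=\sqrt{\Theta_n}\to0$ by \eqref{Theta}.

Let $\varphi_n,D_n,\Psi_n,\zeta_n$ come from Proposition \ref{prop:graph}. Then $\varphi_n/\eps_n\rightharpoonup\varphi$ in $H^{1/2}(\Sp)$, and $\zeta_n/\eps_n\to\zeta\in\DD(B)$ in $L^1\cap L^{\bar q}$ and almost everywhere. The functions $\Phi_n$ are equi-Lipschitz and tend to $0$ in $L^2$, hence uniformly. Thus $T_n\to\mathrm{Id}$ uniformly, and $\Psi_n/\eps_n$ converges in $L^2$ and almost everywhere to the extension $\Phi$ of $\varphi$. From $|D_n|=|B|+O(\eps_n^2)$ we get
\begin{equation}\label{mean}
\int_\Sp\varphi\,d\omega=0.
\end{equation}
By the definition of $\zeta_n$ and Lemma \ref{lm:comp}, we have $(\rho_n-1)/\eps_n\to\Phi+\zeta/W$ almost everywhere in $B$. Therefore
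\[
v_n:=\frac{u_n-U_n}{\eps_n}\longrightarrow v:=V\left(\Phi+\frac\zeta W\right)1_B
\]
almost everywhere in $\R^N$. By \eqref{dec} and \eqref{wDw}, $|v_n|\lesssim(|\Psi_n||d|^{s_0-1}+|\zeta_n|)/\eps_n$. Together with \eqref{trace}, this shows that $v_n\to v$ in $L^1(\R^N)$ and that $v_n$ is bounded in $L^{\bar q}_{\rm loc}(B)$. In particular
\begin{equation}\label{bar}
\int_Bx\,v\,dx=0.
\end{equation}
Since $w_{D_n}-w_n$ tends to $0$ uniformly and is $O(\eps_n)$ in $L^1$, we also have $\|u_n-U_n\|^2_{L^2}=o(\eps_n)$. When $q=2$, the normalization of $u_n$ and $U_n$ then gives $\int Uv\,dx=0$.

\smallskip\noindent{\bf Step 2: the linearized equation.}
Let $\mathbf e\in\Sp$, let $\Pi=\{x\cdot\mathbf e>0\}$, and let $\sigma$ be the reflection across $\partial\Pi$. The two {\it polarizations} of a function $g$ equal $\max\{g,g\circ\sigma\}$ on one side of $\partial\Pi$ and $\min\{g,g\circ\sigma\}$ on the other. They have the same distribution as $g$ and no larger energy, see \cite{Ba}.

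Let $\tilde u_n$ be $u_n$ or one of its polarizations. As $U_n$ is radial, $(\tilde u_n-U_n)/\eps_n$ converges in $L^1$ to the corresponding function $\tilde v$, and is bounded in $L^{\bar q}_{\rm loc}(B)$.

Fix $\chi\in C_0^\infty(B_r)$, with $r<1$. For large $n$ we have $|\zeta_n|\ge c(r)>0$ on $B_r\setminus\Omega_n$. By \eqref{sob} this set has measure $o(\eps_n^2)$, and then so has $B_r\cap\{\tilde u_n=0\}$. By \eqref{FK} and the convexity of $g\mapsto\|g_+\|_{L^q}^2$, for $|t|\le1$,
\[
-o(\eps_n^2)\le I_n(\tilde u_n+t\chi)\le\delta_n+2t\,\ell_n+t^2[\chi]^2,
\]
where, using the equation of $U_n$,
\[
\ell_n=\int(\tilde u_n-U_n)\,\LL_n\chi\,dx-\lambda_n\int\big(\tilde u_n^{q-1}-U_n^{q-1}\big)\,\chi\,dx.
\]
Choosing $t=\pm\tau\eps_n$ with $\tau$ arbitrarily small, we get $\ell_n=o(\eps_n)$. Now $\LL_n\chi\to\LL\chi$ uniformly. Also, $U_n$ is bounded away from zero on $B_r$, so the error in linearizing the last integral is at most $C(\chi)\int_{B_r}(|\tilde u_n-U_n|^2+|\tilde u_n-U_n|^{\bar q})=O(\eps_n^2)$. Hence $\tilde v$ solves \eqref{lin} in the sense of distributions. By interior regularity it is smooth in $B$.

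\smallskip\noindent{\bf Step 3: $v$ is radial.}
Let $a=v-v\circ\sigma$ on $\Pi$. Subtracting $v$ from its two polarizations, we see that the odd extensions of $a_+$ and $a_-$ both solve \eqref{lin}. One of them, say $b$, vanishes at some point $x\in B\cap\Pi$. Then $b\equiv0$. For $s=1$ this is the strong maximum principle. For $s<1$ it follows from
\[
0=\LL b(x)=-2\int_\Pi\big(K(x-y)-K(x-\sigma y)\big)\,b(y)\,dy,
\]
where the difference of the kernels is positive. So $a$ has constant sign in $\Pi$. But $\int_\Pi(x\cdot\mathbf e)\,a\,dx=0$ by \eqref{bar}, so $a=0$. As $\mathbf e$ is arbitrary, $v$ is radial.

\smallskip\noindent{\bf Step 4: conclusion.}
By \eqref{hardy}, $\zeta/(Wd)\in L^2(B)$. So the mean of $|\zeta/W|^2$ on $\{0<d<\eta\}$ tends to zero with $\eta$. Since $\Phi+\zeta/W$ is radial, the trace $\varphi$ of $\Phi$ is constant. By \eqref{mean} we get $\varphi=0$, and thus $\Phi=0$.

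It follows that $|v|\simeq|\zeta|$ and $\int_Bv^2d^{-2s}\,dx<\infty$. Let $\chi$ be a cut-off function which vanishes on $\{d<\eta\}$, equals $1$ on $\{d>2\eta\}$ and satisfies $|\nabla\chi|\le2/\eta$. Testing \eqref{lin} with $\chi^2v$ gives
\[
[\chi v]^2=(q-1)\lambda\int U^{q-2}\chi^2v^2\,dx+\iint K(x-y)\,v(x)v(y)\,|\chi(x)-\chi(y)|^2\,dx\,dy\lesssim\int_Bv^2d^{-2s}\,dx.
\]
For $s=1$ the double integral is replaced by $c_1\int v^2|\nabla\chi|^2$. Letting $\eta\to0$, we find $v\in\DD(B)$. Lemma \ref{lm:nondeg}, and the orthogonality to $U$ when $q=2$, now give $v=0$. So $\zeta=0$ as well.

We have shown that $\|\Psi_n\|_{L^2}+\|\zeta_n\|_{L^2}+\|\zeta_n\|_{L^{\bar q}}=o(\eps_n)$. By \eqref{trace}, for each $0<\eta<1$,
\[
\int\Psi_n^2\,|d|^{s_n-1}\,dx\lesssim\eta^{s_0}\,\eps_n^2+\eta^{-1}\,\|\Psi_n\|^2_{L^2},
\]
so this integral is $o(\eps_n^2)$. Lemma \ref{lm:Gamma} yields $\Gamma(\rho_n)=o(\Theta_n)$. Since also $\delta_n=o(\Theta_n)$, this contradicts \eqref{Theta}.
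\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}\label{sub:proof}
{\bf Lower bound.} The choice $D=B$, with a multiple of $w$ as a competitor for the capacity, shows that $\mathcal F_s\le C$. So we may assume that $\delta$ is small.

Let $k(x)=(1-|x|^2)_+$. We translate $\Omega$ so that the $C^1$ function $k*u$ attains its maximum at the origin. Then $\int_Bx\,u\,dx=0$.

We check that, with this choice, $|\Omega\Delta B|\to0$ as $\delta\to0$, uniformly in $s$. Let $\delta_n\to0$ and $s_n\to s$. The explicit constant in \eqref{BCV} is bounded away from zero on $[s_0,1)$, so there are points $y_n$ with $|(\Omega_n-y_n)\Delta B|\to0$. By Lemma \ref{lm:comp}, $(k*u_n)(\cdot+y_n)\to k*U$ uniformly. The limit has compact support and, by the layer cake formula, the origin is its only maximum point. Hence $y_n\to0$, as needed.

Propositions \ref{prop:abs} and \ref{prop:graph} now provide $D=B_\varphi$ with
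\begin{equation}\label{final}
\|\varphi\|^2_{H^{1/2}}+|\Omega\Delta D|+[\zeta]^2\lesssim\delta.
\end{equation}
The function $\zeta_-=(w_D-w_\rho)_+$ lies between $0$ and $w_D$, so it belongs to $\DD(D)$. Since $0\le w_\rho\lesssim u$, we have $\zeta_-=w_D\simeq\dist(\cdot,\partial D)^s$ quasi everywhere on $D\setminus\Omega$. Thus $\operatorname{cap}_s(D\setminus\Omega;D)\lesssim[\zeta_-]^2\le[\zeta]^2$, and $\mathcal F_s(\Omega)\lesssim\delta$.

\smallskip\noindent{\bf Upper bound.} Take any competitor $D$ for $\mathcal F_s(\Omega)$. After a translation, $D=B_\varphi$. Let $\psi\ge0$ be a competitor for $\operatorname{cap}_s(D\setminus\Omega;D)$, and set
\[
\mathcal E=\|\varphi\|_{H^{1/2}}^2+|\Omega\Delta D|+[\psi]^2.
\]
It is enough to prove $\delta\lesssim\mathcal E$ when $\mathcal E$ is small.

Let $t=\|U_D\|^q_{L^q}$. By \eqref{wDw} and \eqref{trace}, $|t-1|\lesssim\|w_D-w\|_{L^1}\lesssim\sqrt{\mathcal E}$. Identity \eqref{id}, together with $\Gamma\ge0$ and Lemma \ref{lm:XD}, gives
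\[
I(U_D)\le X(\rho_D)+\kappa\,\alpha(D)+\kappa\,|\Omega\Delta D|+\lambda\left(1+\frac2q\,(t-1)-t^{2/q}\right)\lesssim\mathcal E.
\]
By \eqref{wD}, for a suitable constant $C_0$ the function $g=(U_D-C_0\psi)_+$ vanishes quasi everywhere outside $\Omega$. So $g\in\DD(\Omega)$, and $\|g\|_{L^q}\ge1/2$ by \eqref{sob}. The parallelogram law and the convexity of $\|(\cdot)_+\|_{L^q}^2$ give
\[
\frac\delta4\le I(g)\le I(U_D-C_0\psi)\le2\,I(U_D)+2\,C_0^2\,[\psi]^2-I(U_D+C_0\psi).
\]
The function $U_D+C_0\psi$ vanishes outside $D$, so $-I(U_D+C_0\psi)\lesssim|\Omega\Delta D|$ by \eqref{FK}. Hence $\delta\lesssim\mathcal E$. \qed

\subsection{Proof of Corollary \ref{coro}}
For $q=1$ we have
\[
\frac{\mathcal T_s(B)-\mathcal T_s(\Omega)}{1-s}=\frac{\delta}{\lambda\,(\lambda+\delta)}\simeq\min\{\delta,1\}.
\]
It remains to apply Theorem \ref{teo:main} with the exponents $1$ and $q$. \qed

\section{Stability of the extremals}\label{sec:6}

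We now prove Theorem \ref{teo:Lp}. In this section $s_0=s$, and constants may also depend on $p$.

\subsection{The estimate}
By \eqref{moser} we may assume that $\eps=\sqrt\delta$ is small. We place the origin as in Subsection \ref{sub:proof} and take $x_0=0$. Then \eqref{final} holds, and in particular $|\Omega\Delta(x_0+B)|\lesssim\eps$. By \eqref{moser}, \eqref{dec} and \eqref{wDw},
\[
\int|u-U|^p\,dx\lesssim\int\min\{1,|\zeta|\}^p\,dx+\mathcal I_p,\qquad\text{where }\ \mathcal I_p=\int|\Psi|^p\,\big(|d|+|\Psi|\big)^{(s-1)p}\,dx.
\]
By \eqref{sob}, the first term is at most $C\eps^{\min\{p,2^*_s\}}\lesssim\mathfrak M_p(\delta)$. For $\mathcal I_p$ there are two cases.

\smallskip\noindent{\bf Case $(1-s)\,2^*_s<1$.} Here $N\ge3$. The measure $\mu=|d|^{(s-1)2^*_s}\,1_{B_2}\,dx$ satisfies $\mu(B_t(x))\lesssim t^{2^*_s(N-2)/2}$ for all balls. By Adams' theorem \cite[Theorem 7.2.2]{AH}, this growth condition implies $\|\Psi\|_{L^{2^*_s}(\mu)}\lesssim\|\nabla\Psi\|_{L^2}$. So $\mathcal I_{2^*_s}\lesssim\eps^{2^*_s}$. The integrand is bounded and has bounded support, so $\mathcal I_p\lesssim\eps^{\min\{p,2^*_s\}}$ for every $p$.

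\smallskip\noindent{\bf Case $(1-s)\,2^*_s\ge1$.} This condition is equivalent to $2^*_s\,(N-2)\le2(N-1)$, so \eqref{trace} holds for all $r\le2^*_s$. For $r\le p$, the integrand of $\mathcal I_p$ is at most $|\Psi|^r(|d|+|\Psi|)^{sp-r}$.

If $sp+1>2^*_s$, then $p>2^*_s$, and the choice $r=2^*_s$ gives $\mathcal I_p\lesssim\eps^{2^*_s}$.

If $sp+1\le2^*_s$, we take $r=sp$ on $\{|d|\le\eps\}$. This region contributes at most $C\eps^{sp+1}\lesssim\mathfrak M_p(\delta)$. The rest contributes at most $C\eps^r\int_\eps^1t^{sp-r}\,dt$, for any $r\in[sp,p]$ allowed in \eqref{trace}. When $p\le2^*_s$ we take $r=p$, and get at most $C\,\mathfrak M_p(\delta)$. When $p>2^*_s$, we have $s\,2^*_s+1<2^*_s$, so $2^*_s(N-2)<2(N-1)$. We can then take $r$ slightly above $2^*_s$, and get $C\eps^{sp+1}$ again.

\subsection{Optimality}
As $\delta\to0$, $\mathfrak M_p(\delta)$ is comparable to one of its two terms. We show that each term is attained.

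For the second term, take $\Omega=B_R\setminus\overline{B_\eps}$, with $R^N=1+\eps^N$. Theorem \ref{teo:main} with $D=B_R$ gives $\delta\lesssim\eps^{N-2s}$. Since $u_\Omega$ vanishes outside $\Omega$, for every $x_0$ we have
\[
\int|u_\Omega-U(\cdot-x_0)|^p\,dx\ge\int_{\R^N\setminus\Omega}U(\cdot-x_0)^p\,dx\gtrsim\eps^N\gtrsim\delta^{2^*_s/2}.
\]

For the first term, take the ellipsoid $\Omega=y+\operatorname{diag}(e^\eps,e^{-\eps},1,\dots,1)\,B$. By Theorem \ref{teo:main}, $\delta\simeq\eps^2$. We must bound $\int|u_\Omega-U|^p$ from below, uniformly in the center $y$. We may assume that $m=\eps+|y|$ is small, since otherwise $\int_{B\setminus\Omega}U^p\ge c$. Then $\Omega=B_\varphi$, where
\[
\varphi(\omega)=y\cdot\omega+\eps\,(\omega_1^2-\omega_2^2)+O(m^2),\qquad\|\varphi\|_{W^{1,\infty}}\simeq\|\varphi\|_{L^1}\simeq m.
\]
The estimate already proved, with $p=1$, gives $\|u_\Omega-U(\cdot-x_0)\|_{L^1}\lesssim\eps$ for some $x_0$ with $|x_0-y|\lesssim\eps$. Since $\nabla U\in L^1$, it follows that $|\int_Bx\,u_\Omega\,dx|\lesssim m$. Proposition \ref{prop:abs} gives $\Theta\lesssim m^2$. Lemma \ref{lm:zeta} with $D=\Omega$ then gives $[\zeta]\lesssim m$, and here $\zeta\in\DD(\Omega)$.

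Consider the layers $L_z=\{z<d<2z\}$, for $m\le z\le z_0$ and a small constant $z_0$. On $L_z$ we have $|\Psi(x)-\varphi(\hat x)|\lesssim m\,z$, and $|w_D-w|\gtrsim|\Psi|\,z^{s-1}$ by \eqref{gap}. By \eqref{hardy}, $\int_{L_z}|\zeta|\lesssim m\,z^{s+1/2}$. So, if $z_0$ is small enough, \eqref{dec} yields $\int_{L_z}|u_\Omega-U|\gtrsim m\,z^s$. By H\"older's inequality,
\[
\int_{L_z}|u_\Omega-U|^p\,dx\gtrsim m^p\,z^{1+(s-1)p}.
\]
We sum over $z=2^jm$. Since $m\,(t+m)^{s-1}$ increases with $m$, we arrive at
\[
\int|u_\Omega-U|^p\,dx\gtrsim m^p\int_0^1(t+m)^{(s-1)p}\,dt\ge\eps^p\int_0^1(t+\eps)^{(s-1)p}\,dt.
\]
This is comparable to the first term of $\mathfrak M_p(\delta)$.

Finally, $\mathfrak M_p(\delta)\lesssim\delta^{p/2}$ holds exactly when $p\le2^*_s$ and $(1-s)\,p<1$. This completes the proof of Theorem \ref{teo:Lp}. \qed

\end{document}
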